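# A direct proof of Zhou's bound on the minimal symplectic area of Lagrangians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou proved that vanishing symplectic cohomology bounds the minimal symplectic area of Lagrangians, and that a semi-dilation does the same for aspherical Lagrangians. We derive both statements from one count of Floer half-cylinders. The proof uses no Viterbo transfer, no Floer theory of cotangent bundles, no loop space homology and no virtual techniques. We also determine exactly the coefficient rings for which the first statement holds for all Lagrangians.

## 1. Introduction

Let $(W^{2n},\omega)$ be a symplectically aspherical domain: a compact connected symplectic manifold with convex contact boundary and $\omega|_{\pi_2(W)}=0$. For a closed connected Lagrangian $L\subset W$ put
$$A_{\min}(L)=\inf\{\omega(A): A\in\pi_2(W,L),\ \omega(A)>0\}\in[0,\infty].$$
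Let $R\neq0$ be a commutative unital ring. Symplectic cohomology is taken with the standard orientations [FH].

For exact $W$ there is an exact sequence
$$SH^{*-1}_{+,S^1}(W;R)\xrightarrow{\ \partial\ }H^*(W;R)[u^{-1}]\xrightarrow{\ \iota\ }SH^*_{S^1}(W;R).$$
A *$k$-semi-dilation* [Z2] is a class $\beta$ in the first group such that $u^{k+1}\beta=0$ and the component of $\partial\beta$ in $H^0(W;R)\,u^0$ is $1$.

**Theorem** (Zhou [Z1, Theorem 1.3]).

1. *Suppose $SH^*(W;R)=0$. If $2$ is not invertible in $R$, there is $C<\infty$ with $A_{\min}(L)\le C$ for every $L$. For arbitrary $R$, such a bound holds for every $L$ whose universal cover is spin.*
2. *Suppose $W$ is exact and has a $k$-semi-dilation over $R$. Then there is $C<\infty$ with $A_{\min}(L)\le C$ for every $L$ that is a $K(\pi,1)$.*

In [Z1], part (1) is stated for all $R$ and all $L$. That statement is false for every ring in which $2$ is invertible, by an example of Seidel (Section 6). So we prove Zhou's part (1) for exactly those rings for which it is true, including his default ring $\mathbb Z$. We prove part (2) as he states it. We assume nothing about $c_1(W)$ or the orientability of $L$.

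### Previous proofs

For displaceable domains the bound is due to Chekanov [Ch].

Zhou constructs a truncated Viterbo transfer to a Weinstein neighbourhood of $L$, in three versions: exact, equivariant and symplectically aspherical. This requires action estimates for five families of orbits and two confinement lemmas for Floer cylinders. He then applies Viterbo's isomorphism between $SH^*(T^*L)$ and loop space homology, together with its $S^1$-equivariant version. Broćić and Cant [BC] give another account of the truncated transfer for Liouville domains, and also conclude through loop space homology.

Li [Li] and Faisal–Li [FL] use chain-level string topology instead. The bound in [FL] is numerically stronger than Zhou's, and we do not reprove it. It assumes real coefficients, $c_1(W)=0$, a finite Gutt–Hutchings capacity, and $L$ oriented, spin and aspherical.

### What is new

We replace the transfer map and Viterbo's isomorphism by a single linear functional $\varepsilon$ on the Floer complex of $W$. It counts half-cylinders whose boundary is *contractible in $L$* and has a prescribed *centre*. Three observations make this work.

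* Contractibility in $L$ bounds the energy independently of $L$. If $A_{\min}(L)$ exceeds this bound, nothing bubbles, so $\varepsilon$ kills coboundaries.
* Contractible loops in a $K(\pi,1)$ have a rotation-invariant centre (Lemma 2). The same count therefore works equivariantly.
* The half-cylinders of small energy solve a linear equation and can be written down (Lemma 3). This shows that $\varepsilon$ takes the value $\pm1$ on the coboundary supplied by the hypothesis.

Half-cylinders with Lagrangian boundary are a familiar tool; see [Al], [Se1, §5], [Ab] and, equivariantly, [Li, FL]. Working below the bubbling threshold is the idea of [Ch]. The Hilbert space in Lemma 2 is borrowed from the barycentre method [BCG].

Apart from the definition of the Floer complexes, we use only standard transversality, compactness and gluing [FHS, MS, Sa], and the standard orientation of Cauchy–Riemann operators on the disc [FOOO].

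## 2. The hypotheses at chain level

Let $\widehat W=W\cup\big((1,\infty)_r\times\partial W\big)$ be the completion, let $U=\{1<r<2\}$, and let $S^1=\mathbb R/\mathbb Z$. Adding a thin collar to $W$ changes neither the hypotheses nor $A_{\min}$. We may therefore assume that all our Lagrangians lie in the interior.

As in [Z1], we define $X_H$ by $\omega(\cdot,X_H)=dH$. A contractible loop $x$ with capping disc $\bar x$ has action
$$\mathcal A_H(x)=-\int\bar x^*\omega+\int_{S^1}H_t(x(t))\,dt .$$

We recall the Floer complex in the Borel model [Se1, BO, Z2]. Fix $N\ge0$. On $S^{2N+1}\subset\mathbb C^{N+1}$ take the usual $S^1$-invariant lift of the upward gradient flow of a perfect Morse function on $\mathbb{CP}^N$. Its rest points form the circles $S^1e_0,\dots,S^1e_N$. The flow lines $z:[0,\infty)\to S^{2N+1}$ converging to $e_j$ form an oriented $2j$-cell $Z_j$.

Choose the following.

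* A slope $a>0$ that is not a Reeb period, and a smooth function $h$ on $\widehat W$. It vanishes on $W$, is a positive convex function of $r$ for $r>1$, and has $h'=a$ for $r\ge3/2$.
* A Morse function $f\ge0$ on $\widehat W$ with a single zero $m$, and with $f=r$ for $r\ge1$.
* A compatible almost complex structure $J_0$, of contact type for $r\geq1$, whose metric makes $f$ Morse–Smale.

The *Floer data* are families
$$H_{z,t}=\tau f+h+K_{z,t},\qquad J_{z,t},\qquad (z,t)\in S^{2N+1}\times S^1,$$
invariant under $(z,t)\mapsto(e^{2\pi i\theta}z,t+\theta)$. Here $\tau>0$, and $K$ is the usual perturbation near the nonconstant orbits. Both $K$ and $J-J_0$ are supported in $U$, and $|K|\le h$. We call the data *small* if $(\tau,K,J-J_0)$ is sufficiently $C^\infty$-close to $0$. The symbol $o(1)$ refers to this limit.

There are arbitrarily small regular data. For these, $H=H_{e_j}$ is nondegenerate and independent of $j$. Its 1-periodic orbits are the critical points of $f$ and some nonconstant orbits in $U$. Write $\mathcal A=\mathcal A_H$.

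The complex $CF$ is the free $R$-module on the symbols $xu^{-j}$, where $x$ is a contractible orbit and $0\le j\le N$. Its differential $\delta$ counts pairs consisting of a flow line $z:\mathbb R\to S^{2N+1}$ and a cylinder $v$ satisfying
$$\partial_sv+J_{z(s),t}\big(\partial_tv-X_{H_{z(s),t}}(v)\big)=0. \tag{1}$$
Pairs are taken modulo translation and simultaneous rotation, and the input is at $s=+\infty$. For $N=0$ this is the ordinary Floer complex.

We use the following basic facts from the construction.

* The cohomology of $CF$ depends only on $(a,N)$. The direct limit over $a$ with $N=0$ is the contractible summand of $SH^*$. The direct limit over $a$ and $N$ is the contractible summand of $SH^*_{S^1}$.
* For $N=0$, the unit is the image of the sum of the local minima of $f$ under continuation from $\tau f$ to $H$.
* For exact $W$, the critical points span a subcomplex. It is the Morse complex of $f$ tensored with $\langle1,\dots,u^{-N}\rangle$, and its inclusion induces $\iota$.

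The last two descriptions are compatible with continuation maps.

**Lemma 1.** *Under either hypothesis of the Theorem there are $a$ and $N$, with $N=0$ in case (1), with the following property. For all $f,J_0$ as above and all small regular data, some $y\in CF$ satisfies*
$$\delta y=m\,u^0+\big(\text{a combination of other generators }xu^{-j}\text{ with }\mathcal A(x)\ge0\big).\tag{2}$$

*Proof.* In case (1) the unit vanishes in the direct limit, hence at some finite slope $a$. Compute it with a monotone homotopy from $\tau f$ to $H$ that is stationary on $W$. A continuation cylinder with input $q$ and output $x$ has energy at most $\mathcal A(x)-\tau f(q)$. Thus $\mathcal A(x)\ge0$. If $x=m$, then $q=m$ and the cylinder is the constant one, which is regular. So the unit is represented by a cochain of the form (2).

In case (2), $\iota(\partial\beta)=0$ by exactness, and this already holds at some finite $(a,N)$. A Morse cocycle representing $\partial\beta$ contains $mu^0$ with coefficient $1$. All critical points have action $\tau f\ge0$. ∎

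Fix these $a$ and $N$, and fix $h$. Define
$$C=\max\{-\mathcal A_h(x): x\text{ a contractible 1-periodic orbit of }h\}.$$
These orbits form a compact set, so $C<\infty$. Note that $C$ has been fixed before any Lagrangian is chosen. By the Arzelà–Ascoli theorem, for any fixed $f$ all generators of $CF$ satisfy
$$-\mathcal A(x)\le C+o(1).\tag{3}$$

## 3. The centre of a loop

Let $\widetilde L$ be the universal cover of $L$, with deck group $\pi$. A *centre* is a smooth $\pi$-equivariant map
$$b:C^0(S^1,\widetilde L)\to\widetilde L$$
that sends each constant loop to its value. It descends to a map, also written $b$, from contractible loops in $L$ to $L$. For example, $b(\gamma)=\gamma(0)$ is a centre, and this one suffices for part (1).

**Lemma 2.** *If $L$ is a $K(\pi,1)$, there is a centre that is invariant under rotation of loops.*

*Proof.* For a torus one can take $b(\gamma)=\int\gamma\,dt$. In general we average in a Hilbert space.

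Lift a metric from $L$, and let $\mathcal H=L^2(\widetilde L)\setminus\{0\}$. This space is contractible, and $\pi$ acts on it isometrically. For each $\phi\in\mathcal H$ we have $\langle g\phi,\phi\rangle\to0$ as $g$ leaves finite subsets of $\pi$. Hence orbits are discrete and stabilizers are finite. The group $\pi$ is torsion-free, because it has a finite-dimensional $K(\pi,1)$. So the action is free, and $\mathcal H/\pi$ is a Hilbert manifold and a $K(\pi,1)$.

Choose a smooth nonincreasing function $\chi\ge0$ on $[0,\infty)$, with $\chi'(0)<0$ and sufficiently small support. Put $\phi_q=\chi(d(q,\cdot)^2)\in\mathcal H$. The map $q\mapsto\phi_q$ is a smooth equivariant injective immersion. It induces an embedding $L\hookrightarrow\mathcal H/\pi$ that is an isomorphism on $\pi_1$, hence a homotopy equivalence. Therefore $\mathcal H/\pi$ retracts onto $L$.

We may take the retraction to be a tubular projection near $L$. We may also take it smooth: embed $L$ in a Euclidean space, approximate using a smooth partition of unity, and project back to $L$. The retraction lifts to a smooth equivariant map $P:\mathcal H\to\widetilde L$ with $P(\phi_q)=q$. Set
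$$b(\gamma)=P\Big(\int_{S^1}\phi_{\gamma(t)}\,dt\Big).$$
The integral is nonzero because each $\phi_q$ is nonnegative and nonzero. The required properties are clear from the formula. ∎

## 4. Half-cylinders

Fix a Lagrangian $L$ and a centre $b$. Choose a Darboux ball $B=\{w\in\mathbb C^n:|w|\le2\rho\}$ in the interior of $W$ with $L\cap B=\mathbb R^n\cap B$. Choose $f$ and $J_0$ so that
$$f=\tfrac12|w|^2\quad\text{and}\quad J_0=i\qquad\text{on }B.$$
Thus $m$ is the origin of $B$.

A *half-cylinder asymptotic to $xu^{-j}$* is a pair $(z,v)$ such that:

* $z\in Z_j$;
* $v:[0,\infty)\times S^1\to\widehat W$ solves (1), and $v(s,\cdot)\to x$ as $s\to\infty$;
* the loop $\gamma_v=v(0,\cdot)$ lies in $L$ and is contractible in $L$.

For transversality, we allow $J$ in this equation to depend also on $s$. The extra perturbation is $S^1$-invariant, supported in $U$, and decays superexponentially as $s\to\infty$, as in [AS]. Smallness of the data now includes smallness of this perturbation, uniformly in $s$.

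By the maximum principle, every half-cylinder lies in $\{r\le2\}$. The loop $\gamma_v$ bounds a disc in $L$, which has area zero. So its action is $\tau\int f(\gamma_v)\,dt$. Differentiating the action along $v$ gives
$$E(v):=\iint|\partial_sv|^2=\tau\!\int\! f(\gamma_v)\,dt-\mathcal A(x)+\iint\partial_zK\cdot\dot z=-\mathcal A(x)+o(1).\tag{4}$$
The error is uniform in $(z,v)$, since the flow lines $z$ have uniformly bounded length.

**Lemma 3.** *For small data the following holds for every $p\in L\cap B$ with $|p|\le\rho$. The half-cylinders with $\mathcal A(x)\ge0$ and $b(\gamma_v)=p$ are exactly those with*
$$x=m,\qquad v(s,t)=e^{-\tau s}p,\qquad z\in Z_j\text{ arbitrary}.$$
*They are cut out transversely, the constraint $b(\gamma_v)=p$ included.*

*Proof.* In $B$, equation (1) reads
$$Dv:=\partial_sv+i\partial_tv+\tau v=0.\tag{5}$$
The listed pairs are therefore solutions.

*The solution stays in $B$.* Consider any sequence of half-cylinders as in the statement, for data tending to $0$. By (4) their energies tend to $0$, so no bubble forms. Any sequence of $s$-translates therefore subconverges in $C^\infty_{\rm loc}$ to a solution of zero energy. Hence $\sup|\partial_sv|\to0$.

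On $v^{-1}(W)$ we have $\partial_tv=J_0\partial_sv+\tau X_f$. So
$$\sigma:=\sup_{v^{-1}(W)}|\partial_tv|\to0 .$$
In particular the lengths of the loops $\gamma_v$ tend to $0$. Since $L$ is compact and $b$ is continuous and fixes constant loops, $\gamma_v$ is uniformly $o(1)$-close to $p$.

As long as the loops $v(s,\cdot)$ remain in $B$, their mean $\bar v(s)=\int v(s,t)\,dt$ satisfies $\bar v'=-\tau\bar v$, by (5). Consequently
$$|v(s,t)|\le|\bar v(0)|+\sigma\le\rho+o(1)<2\rho .$$
Thus, for small data, $v$ never reaches $\partial B$.

*The solution is explicit.* By (5), $e^{\tau s}v$ is a holomorphic function of $\zeta=e^{-2\pi(s+it)}$ on the punctured unit disc. It is $O(|\zeta|^{-\tau/2\pi})$ and $\tau<2\pi$, so the singularity is removable. It is real on the boundary circle, hence constant. The constraint says that this constant is $p$.

*The solution is regular.* The linearized operator is $D$, with boundary condition $\mathbb R^n$. By the preceding argument its kernel is $e^{-\tau s}\mathbb R^n$. Since $b$ fixes constant loops, $db$ maps this kernel isomorphically to $T_pL$.

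An element $\eta$ of the cokernel satisfies $-\partial_s\eta+i\partial_t\eta+\tau\eta=0$ and $\eta(0,t)\in i\mathbb R^n$. Then $e^{-\tau s}\eta$ is antiholomorphic, vanishes at the puncture, and is imaginary on the boundary. So $\eta=0$. ∎

**Lemma 4.** *Assume that:*

* *$A_{\min}(L)>C$;*
* *$N=0$, or $b$ is rotation invariant;*
* *$2=0$ in $R$, or $\widetilde L$ is spin.*

*Then for small regular data there is an $R$-linear map $\varepsilon:CF\to R$ with $\varepsilon\circ\delta=0$ and $\varepsilon(mu^0)=\pm1$, which vanishes on all other generators with $\mathcal A(x)\ge0$.*

*Proof.* Let $\mathcal N(x,j)$ be the space of half-cylinders asymptotic to $xu^{-j}$ with $b(\gamma_v)=p$. The point $p$ is chosen in the first step.

*Transversality.* Suppose $x$ is nonconstant. A half-cylinder asymptotic to $x$ runs from the interior of $W$ into $U$. So $\partial_sv\ne0$ on a nonempty open subset of $v^{-1}(U)$.

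On this set $J$ can be varied freely as a function of $(s,t)$. Invariance is no restriction, because $S^1$ acts freely on $S^{2N+1}$, so that $(s,t)\mapsto(s,e^{-2\pi it}z(s))$ is an embedding. An element of the cokernel of the universal linearized operator therefore vanishes on an open set. By unique continuation it vanishes everywhere.

By the Sard–Smale theorem, these half-cylinders are regular for a generic $s$-dependent perturbation. By Sard's theorem, we can choose $p\in L\cap B$ with $|p|\le\rho$ that is a regular value of $(z,v)\mapsto b(\gamma_v)$ on all their moduli spaces. Constant orbits have $\mathcal A\ge0$ and are covered by Lemma 3. So every $\mathcal N(x,j)$ is cut out transversely.

*Compactness.* By (3) and (4), for small data all half-cylinders have energy at most some constant $C'<A_{\min}(L)$. A disc bubble would give a class in $\pi_2(\widehat W,L)=\pi_2(W,L)$ with area in $(0,C']$, which is impossible. Sphere bubbles are excluded by asphericity.

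Hence a sequence in $\mathcal N(x,j)$ subconverges to a half-cylinder followed by a possibly empty chain of cylinders solving (1). Convergence is smooth near $s=0$. So the limiting boundary loop is again contractible in $L$ and has centre $p$.

If $N>0$, the flow line of the limiting half-cylinder may end at a point $e^{2\pi i\theta}e_l$ rather than at $e_l$. Rotating by $-\theta$ turns this half-cylinder into an element of some $\mathcal N(x',l)$. This is where we use the rotation invariance of $b$. If $N=0$, then $z\equiv e_0$ and no rotation occurs.

Each breaking lowers the dimension by one. So the zero-dimensional part $\mathcal N^0(x,j)$ is finite. By gluing, the one-dimensional part compactifies to a 1-manifold with boundary
$$\bigsqcup_{x',\,l}\ \mathcal N^0(x',l)\times\mathcal M(x'u^{-l},xu^{-j}),\tag{6}$$
where $\mathcal M(x'u^{-l},xu^{-j})$ is the finite set counted by the coefficient of $x'u^{-l}$ in $\delta(xu^{-j})$.

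*Signs.* If $2=0$ in $R$, none are needed. Otherwise fix an orientation and a spin structure on $\widetilde L$, and a lift $\tilde p$ of $p$. Each loop $\gamma_v$ has a unique lift with centre $\tilde p$. This gives $\gamma_v^*TL$ an orientation and a spin structure. They vary continuously with $v$ and are preserved by the rotations used above.

A generator $x$ carries an orientation of the determinant line of a Cauchy–Riemann operator $D_x$ on the plane, asymptotic to $x$. The signs in $\delta$ are defined by gluing to these operators and by the orientations of the even-dimensional cells $Z_j$.

Gluing $D_x$ to the linearized operator at $v$ gives an operator on the disc with boundary condition $\gamma_v^*TL$. An orientation and spin structure on the boundary condition canonically orient the determinant line of such an operator. This orientation is continuous in families and compatible with gluing complex-linear operators on spheres [FOOO, §8.1]. Together with the orientations of $Z_j$ and $T_{\tilde p}\widetilde L$, it orients $\mathcal N(x,j)$.

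At a point of (6), capping the broken solution and capping a nearby glued solution give homotopic operators on the disc, with the same spin structure. By associativity of linear gluing, the boundary sign is the product of the signs of the two factors, up to one overall sign.

*The count.* Define
$$\varepsilon(xu^{-j})=\#\mathcal N^0(x,j)\in R .$$
Counting the boundary (6) gives $\varepsilon\circ\delta=0$.

If $\mathcal A(x)\ge0$ and $x\ne m$, then $\mathcal N(x,j)$ is empty by Lemma 3. By the same lemma, $\mathcal N(m,j)\cong Z_j$. This is a single point for $j=0$, and has no zero-dimensional part for $j>0$. ∎

## 5. Proof of the Theorem

Let $C$ be the constant of Section 2, and suppose $A_{\min}(L)>C$. We check the other assumptions of Lemma 4.

* In case (1), $N=0$ and we take $b(\gamma)=\gamma(0)$. If $\widetilde L$ is spin, we keep the ring $R$. Otherwise $2$ is not invertible in $R$, and we reduce equation (2) to the nonzero ring $R/2R$.
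* In case (2), we take $b$ from Lemma 2. The manifold $\widetilde L$ is contractible, hence spin.

Applying $\varepsilon$ to equation (2) gives
$$0=\varepsilon(\delta y)=\pm1$$
in a nonzero ring. This contradiction proves $A_{\min}(L)\le C$. ∎

**Remark.** For exact $W$, an orbit of $h$ at level $r$ has $-\mathcal A_h=rh'(r)-h(r)$. Letting $h$ become linear arbitrarily close to $r=1$ gives $A_{\min}(L)\le a$, for any slope $a$ as in Lemma 1. This recovers the sharp constant of [Z1, Remark 3.2].

## 6. The condition on the ring is necessary

This section is not used in the proof. The vanishing result below is due to Seidel [Se2], following Kragh. We give the argument of [AFO].

**Proposition.** *If $2$ is invertible in $R$, then $SH^*(D^*\mathbb{CP}^2;R)=0$, although the zero section has $A_{\min}=\infty$.*

*Proof.* The second claim holds because $\pi_2(D^*Q,Q)=0$ for any $Q$.

For a closed oriented $n$-manifold $Q$, Viterbo's isomorphism with signs [Ab] reads
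$$SH^*(D^*Q;R)\cong H_{n-*}(\mathcal LQ;\xi).$$
Here $\xi$ is the rank one local system on the free loop space whose monodromy along a loop of loops $T^2\to Q$ is $(-1)^{\langle w_2(Q),[T^2]\rangle}$.

For $Q=\mathbb{CP}^2$, the class $w_2$ is nonzero on $\pi_2(Q)$. So $\xi$ has monodromy $-1$ along some loop in the based loop space $\Omega Q$. The homology $H_*(\Omega Q;\xi)$ is a ring whose unit is the class of a point [AFO, §1.1]. This class equals its own negative, so it vanishes when $2$ is invertible. Hence $H_*(\Omega Q;\xi)=0$. The Serre spectral sequence of $\Omega Q\to\mathcal LQ\to Q$ then gives $H_*(\mathcal LQ;\xi)=0$. ∎

The step of [Z1] that fails for these rings is the assertion that $SH^*(T^*L;R)\neq0$ for every $L$.

## References

[Ab] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, in Free Loop Spaces in Geometry and Topology, EMS, 2015.

[AS] M. Abouzaid, P. Seidel, *An open string analogue of Viterbo functoriality*, Geom. Topol. 14 (2010).

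[Al] P. Albers, *On the extrinsic topology of Lagrangian submanifolds*, Int. Math. Res. Not. (2005).

[AFO] P. Albers, U. Frauenfelder, A. Oancea, *Local systems on the free loop space and finiteness of the Hofer–Zehnder capacity*, Math. Ann. 367 (2017).

[BCG] G. Besson, G. Courtois, S. Gallot, *Entropies et rigidités des espaces localement symétriques de courbure strictement négative*, Geom. Funct. Anal. 5 (1995).

[BO] F. Bourgeois, A. Oancea, *$S^1$-equivariant symplectic homology and linearized contact homology*, Int. Math. Res. Not. (2017).

[BC] F. Broćić, D. Cant, *Lengths of Reeb chords and Viterbo restriction*, arXiv:2606.16270.

[Ch] Yu. Chekanov, *Lagrangian intersections, symplectic energy, and areas of holomorphic curves*, Duke Math. J. 95 (1998).

[FL] S. Faisal, Y. Li, *Lagrangian capacity and chain level string topology*, arXiv:2606.20051.

[FH] A. Floer, H. Hofer, *Coherent orientations for periodic orbit problems in symplectic geometry*, Math. Z. 212 (1993).

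[FHS] A. Floer, H. Hofer, D. Salamon, *Transversality in elliptic Morse theory for the symplectic action*, Duke Math. J. 80 (1995).

[FOOO] K. Fukaya, Y.-G. Oh, H. Ohta, K. Ono, *Lagrangian Intersection Floer Theory: Anomaly and Obstruction*, Part II, AMS/IP, 2009.

[Li] Y. Li, *Aspherical Lagrangian submanifolds, Audin's conjecture and cyclic dilations*, arXiv:2308.05086.

[MS] D. McDuff, D. Salamon, *J-holomorphic Curves and Symplectic Topology*, 2nd ed., AMS, 2012.

[Sa] D. Salamon, *Lectures on Floer homology*, in Symplectic Geometry and Topology, IAS/Park City Math. Ser. 7, 1999.

[Se1] P. Seidel, *A biased view of symplectic cohomology*, Current Developments in Mathematics 2006; arXiv:0704.2055.

[Se2] P. Seidel, *A remark on the symplectic cohomology of cotangent bundles, after Kragh*, unpublished note, 2010.

[Z1] Z. Zhou, *On the minimal symplectic area of Lagrangians*, J. Symplectic Geom. 20 (2022); arXiv:2012.03134.

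[Z2] Z. Zhou, *Symplectic fillings of asymptotically dynamically convex manifolds II: $k$-dilations*, Adv. Math. 406 (2022); arXiv:1910.06132.
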